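\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{observation}[theorem]{Observation}
\newtheorem*{thmA}{Theorem \ref{thmcontinuous}}
\newtheorem*{thmB}{Theorem \ref{thmcomplement}}
\newtheorem*{thmC}{Theorem \ref{thmshy}}
\newtheorem*{thmD}{Theorem \ref{thmrough}}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{notation}[theorem]{Notation}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\N}{\mathbb N}
\newcommand{\I}{\mathbb I}
\newcommand{\KK}{\mathcal K}
\newcommand{\MM}{\mathcal M}
\newcommand{\Cloc}{C_{\mathrm{loc}}}
\newcommand{\Cunif}{C_{\mathrm{unif}}}

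\begin{document}

\title{Universal interpolating functions are not shy}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A continuous function is universal for a family of sequences if it takes each of them as its values along some translate of the integers. Olsen, Pugh, and Strout proved that such functions form a nowhere dense set and asked whether this set is shy. We show that it is shy only when it is empty. We also determine exactly for which moduli of continuity this answer persists.
\end{abstract}

\maketitle

\section{Introduction}

\begin{definition}
Let $\I$ be either $\N=\{0,1,\ldots\}$ or $\Z$. A function $f:\R\to\R$ \emph{interpolates} a sequence $y\in\R^\I$ if there exists $t\in\R$ such that
\[
f(t+n)=y_n\quad\text{for all }n\in\I.
\]
For $X\subset\R^\I$, we write $U(X)$ for the set of continuous functions which interpolate every member of $X$.
\end{definition}

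The basic examples are due to Benyamini \cite{Benyamini}. He used the fact that every compact metric space is a continuous image of the Cantor set to show that $U([-1,1]^\Z)$ and $U(\ell^\infty(\N))$ are nonempty. Recently Olsen, Pugh, and Strout \cite{OPS} proved that the set of universal interpolating functions is nowhere dense. They asked whether it is also small in the sense of measure, that is, whether $U(X)$ is shy in $C(\R)$.

Our first aim is to answer this question. The answer is negative for every $X$ for which $U(X)$ is nonempty, whether $C(\R)$ carries the topology of uniform or of locally uniform convergence. The proof, in Section \ref{sectioncontinuous}, is a short elaboration of Benyamini's argument.

That proof gives no control on the regularity of the functions it produces. Our second aim is to find out how much regularity can be imposed before the answer changes. In Sections \ref{sectionshy} and \ref{sectionrough} we show that, among functions with local modulus of continuity $\omega$, the answer stays negative if and only if $\omega(r)$ tends to zero more slowly than every power of $r$.

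{\bf Convention 1.} Theorems announced in the introduction carry the numbers of the sections which contain their proofs.

{\bf Convention 2.} The space $\R^\I$ has the product topology, and $X$ always denotes a nonempty subset of it.

\subsection{Admissible families}

\begin{definition}
A set $X\subset\R^\N$ is \emph{admissible} if it is covered by countably many compact sets. A set $X\subset\R^\Z$ is \emph{admissible} if it is covered by the shifts of one compact set.
\end{definition}

\begin{example}
The sets $[-1,1]^\I$ and $\ell^\infty(\N)$ are admissible, as is the set of one-sided sequences of polynomial growth.
\end{example}

\begin{proposition}
\label{propnecessary}
If $U(X)\neq\emptyset$, then $X$ is admissible.
\end{proposition}
\begin{proof}
Let $f\in U(X)$. The curve $\Gamma(t)=(f(t+n))_{n\in\I}$ is continuous, and $X$ is covered by the compact sets $\Gamma([j,j+1])$, $j\in\Z$. When $\I=\Z$, these are the shifts of $\Gamma([0,1])$.
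\end{proof}

Both of our constructions use the following arrangement of intervals.

\begin{notation}
\label{notationlayout}
Let $X$ be admissible. If $\I=\N$, let $\MM=\N$ and let $(K_m)_{m\in\MM}$ be nonempty compact sets which cover $X$. If $\I=\Z$, let $\MM=\{0\}$ and let $K_0$ be a compact set whose shifts cover $X$. In either case, a continuous function which interpolates every member of $\bigcup_m K_m$ lies in $U(X)$.

Fix disjoint nondegenerate compact intervals $J_m\subset(0,1)$, $m\in\MM$. Then the intervals
\begin{equation}
\label{layout}
J_m+m+n\qquad(m\in\MM,\ n\in\I)
\end{equation}
are pairwise disjoint, and each bounded set meets only finitely many of them.
\end{notation}

\subsection{Shy sets and thick sets}

The following notion is due to Christensen \cite{Christensen} and to Hunt, Sauer, and Yorke \cite{HSY}.

\begin{definition}
Let $E$ be a completely metrizable abelian group. A set $S\subset E$ is \emph{shy} if there are a Borel set $B\supset S$ and a compactly supported Borel probability measure $\mu$ on $E$ such that $\mu(B-f)=0$ for all $f\in E$. Complements of shy sets are called \emph{prevalent}. We call $S$ \emph{thick} if it contains a translate of every compact subset of $E$.
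\end{definition}

Translating the support of $\mu$ into $S$ gives a well-known criterion (cf.\ \cite{Dougherty}):

\begin{observation}
\label{obsthick}
A thick set is not shy.
\end{observation}

We write $\Cloc$ and $\Cunif$ for the group $C(\R)$ with the topologies of locally uniform and of uniform convergence, respectively. We write $C_b$ for the Banach space of bounded continuous functions.

\begin{definition}
A \emph{modulus} is a continuous, concave, strictly increasing function $\omega:[0,\infty)\to[0,\infty)$ with $\omega(0)=0$. It is \emph{rough} if
\[
\lim_{r\to0}\frac{\log\omega(r)}{\log r}=0.
\]
We let $C^\omega$ be the Fr\'echet space of functions $f:\R\to\R$ for which all the seminorms
\[
\|f\|_{\omega,j}=\sup_{t\in[j,j+1]}|f(t)|+\sup_{\substack{s,t\in[j,j+1]\\ s\neq t}}\frac{|f(s)-f(t)|}{\omega(|s-t|)}\qquad(j\in\Z)
\]
are finite.
\end{definition}

By concavity, $\omega(|s-t|)$ is a metric on $\R$, and $C^\omega$ contains every locally Lipschitz function. The H\"older moduli $r^a$ are not rough. A modulus which equals $(\log(1/r))^{-b}$ near zero is rough, for any $b>0$. Note that a compact subset of $\Cunif$, $C_b$, or $C^\omega$ is also compact in $\Cloc$.

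\subsection{Main theorems}

\subsubsection{Continuous functions}

\begin{thmA}
In each of $\Cloc$ and $\Cunif$, the following are equivalent:
\begin{itemize}
\item[(A)] $X$ is admissible;
\item[(B)] $U(X)$ is thick;
\item[(C)] $U(X)$ is not shy;
\item[(D)] $U(X)$ is nonempty.
\end{itemize}
If $X\subset[-R,R]^\I$ for some $R>0$, then $U(X)\cap C_b$ is thick in $C_b$.
\end{thmA}

\begin{thmB}
The complement of $U(X)$ is thick in each of $\Cloc$, $\Cunif$, $C_b$, and $C^\omega$. In particular, $U(X)$ is never prevalent.
\end{thmB}

Thus Benyamini's sets $U([-1,1]^\Z)$ and $U(\ell^\infty(\N))$ are neither shy nor prevalent.

\subsubsection{Functions with a given modulus}

\begin{thmC}
Suppose that $\omega$ is not rough. Then for each $y\in\R^\I$, the functions which interpolate $y$ form a shy subset of $C^\omega$. In particular, $U(X)\cap C^\omega$ is shy for every $X$.
\end{thmC}

\begin{thmD}
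Suppose that $\omega$ is rough and that $X$ is admissible. Let $\mu$ be a compactly supported Borel probability measure on $C^\omega$, and let $\varepsilon>0$. Then there are $f\in C^\omega$ and a compact set $G\subset C^\omega$ such that
\[
\mu(G)\geq1-\varepsilon\quad\text{and}\quad f+G\subset U(X).
\]
In particular, $U(X)\cap C^\omega$ is not shy.
\end{thmD}

Combined with Proposition \ref{propnecessary}, these theorems cover every case: \emph{$U(X)\cap C^\omega$ is non-shy if and only if $X$ is admissible and $\omega$ is rough.}

\begin{remark}
The shy sets in Theorem \ref{thmshy} need not be empty, even for uncountable $X$. Identify a Cantor set in $(0,1)$ with $\{0,1\}^\I$. Each coordinate function is locally constant on it, so it extends to a smooth function supported in $(0,1)$. Placing the $n$th extension on $[n,n+1]$ gives a smooth member of $U(\{0,1\}^\I)$.
\end{remark}

\begin{remark}
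The closest relative of Theorem \ref{thmrough} is Dougherty's theorem \cite{Dougherty} that the image of a prevalent continuous map from the Cantor set to $\R^d$ has nonempty interior; see also Balka, Darji, and Elekes \cite{BDE}. Like these authors, we perturb a given map by a random series indexed by a tree. Here the target is infinite-dimensional and the modulus is prescribed. Moreover, a rough modulus may be linear over long ranges of scales, so a single generation of the tree need not branch much. We therefore keep a large number of intervals near each target, built up over all earlier generations.
\end{remark}

\section{Continuous functions}
\label{sectioncontinuous}

In Benyamini's construction the Cantor set parametrizes the sequences to be interpolated. We let it parametrize the perturbations as well.

\begin{theorem}
\label{thmcontinuous}
In each of $\Cloc$ and $\Cunif$, the following are equivalent:
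\begin{itemize}
\item[(A)] $X$ is admissible;
\item[(B)] $U(X)$ is thick;
\item[(C)] $U(X)$ is not shy;
\item[(D)] $U(X)$ is nonempty.
\end{itemize}
If $X\subset[-R,R]^\I$ for some $R>0$, then $U(X)\cap C_b$ is thick in $C_b$.
\end{theorem}

\begin{proof}
Observation \ref{obsthick} gives (B)$\Rightarrow$(C). The implication (C)$\Rightarrow$(D) is trivial, and Proposition \ref{propnecessary} gives (D)$\Rightarrow$(A).

Assume (A), and adopt Notation \ref{notationlayout}. Let $\KK\subset\Cloc$ be nonempty and compact. For each $m\in\MM$, choose a Cantor set $D_m\subset J_m$. Since $K_m\times\KK$ is compact and metrizable, there is a continuous surjection
\[
D_m\to K_m\times\KK,\qquad t\mapsto(y^{m,t},g^{m,t}).
\]
On the set $F=\bigcup_{m\in\MM,\,n\in\I}(D_m+m+n)$, define
\begin{equation}
\label{fdef}
f(t+m+n)=y^{m,t}_n-g^{m,t}(t+m+n)\qquad(t\in D_m).
\end{equation}
The evaluation map $\Cloc\times\R\to\R$ is continuous, so $f$ is continuous on each set $D_m+m+n$. The intervals \eqref{layout} are disjoint and locally finite, so $F$ is closed and $f$ is well defined and continuous on $F$. Extend $f$ continuously to $\R$ by Tietze's theorem.

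Given $g\in\KK$ and $y\in K_m$, choose $t\in D_m$ with $(y^{m,t},g^{m,t})=(y,g)$. By \eqref{fdef},
\[
(f+g)((t+m)+n)=y_n\quad\text{for all }n\in\I.
\]
Hence $f+\KK\subset U(X)$. This proves (B) for both topologies.

For the last assertion, let $\KK\subset C_b$ be compact, and repeat the construction with $\MM=\{0\}$ and $K_0=[-R,R]^\I$. Then $|f|\leq R+\sup_{g\in\KK}\|g\|_\infty$ on $F$, and the extension may be chosen with the same bound.
\end{proof}

\begin{theorem}
\label{thmcomplement}
The complement of $U(X)$ is thick in each of $\Cloc$, $\Cunif$, $C_b$, and $C^\omega$. In particular, $U(X)$ is never prevalent.
\end{theorem}

\begin{proof}
Fix $y\in X$ and a nonempty compact subset $\KK$ of the space in question. The function
\[
b(s)=\sup_{g\in\KK}|g(s)|+\max_{0\leq n\leq2|s|}|y_n|
\]
is locally bounded, so there is a locally Lipschitz function $f>b$. Let $g\in\KK$ and $t\in\R$. For any integer $n\geq2|t|$ we have $n\leq2|t+n|$, and therefore $(f+g)(t+n)>y_n$. Thus no member of $f+\KK$ interpolates $y$.

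This settles every space except $C_b$. There, if $y$ is bounded then $f$ can be taken constant, and if $y$ is unbounded then $U(X)\cap C_b=\emptyset$.
\end{proof}

\section{Moduli which are not rough}
\label{sectionshy}

\begin{theorem}
\label{thmshy}
Suppose that $\omega$ is not rough. Then for each $y\in\R^\I$, the functions which interpolate $y$ form a shy subset of $C^\omega$. In particular, $U(X)\cap C^\omega$ is shy for every $X$.
\end{theorem}

\begin{proof}
There is $a>0$ such that $\omega(r)\leq r^a$ for arbitrarily small $r>0$. Fix an integer $d>1/a$, so that
\begin{equation}
\label{smallmodulus}
\liminf_{r\to0}\frac{\omega(r)^d}{r}=0.
\end{equation}
For $\xi\in[0,1]^\Z$, let $g_\xi$ be the function which equals $\xi_i$ at each $i\in\Z$ and is affine between consecutive integers. Its restriction to $[j,j+1]$ depends linearly on two coordinates of $\xi$, so $\xi\mapsto g_\xi$ is a continuous map into $C^\omega$. Let $\mu$ be the image of product Lebesgue measure under this map. Then $\mu$ is compactly supported.

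For $j\in\Z$, let
\[
S_j=\{f\in C^\omega:\text{there is }t\in[j,j+1]\text{ with }f(t+n)=y_n\text{ for all }n\in\I\}.
\]
This set is closed, because $[j,j+1]$ is compact. It therefore suffices to prove that $\mu(S_j-f)=0$ for all $j\in\Z$ and $f\in C^\omega$.

Fix $j$ and $f$, and let $Q=\{0,2,\ldots,2d-2\}$. Choose $L$ such that $\|f+g_\xi\|_{\omega,j+n}\leq L$ for all $\xi$ and all $n\in Q$. For $0<r<1$, let $T\subset[j,j+1]$ be an $r$-dense set with at most $2/r$ elements. If $f+g_\xi\in S_j$, then some $t\in T$ satisfies
\begin{equation}
\label{near}
|g_\xi(t+n)+f(t+n)-y_n|\leq L\omega(r)\quad\text{for all }n\in Q.
\end{equation}

Now fix $t$. The value $g_\xi(t+n)$ is a convex combination of $\xi_{\lfloor t\rfloor+n}$ and $\xi_{\lfloor t\rfloor+n+1}$. One of the two weights is at least $1/2$, so this value has a density bounded by $2$. Different $n\in Q$ use different coordinates of $\xi$, so the $d$ values are independent. Hence \eqref{near} has probability at most $(4L\omega(r))^d$. Summing over $T$ gives
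\[
\mu(S_j-f)\leq\frac2r\,(4L\omega(r))^d,
\]
and \eqref{smallmodulus} shows that $\mu(S_j-f)=0$.
\end{proof}

\section{Rough moduli}
\label{sectionrough}

In this section the measure is given, and it is the translation that we choose at random.

\begin{theorem}
\label{thmrough}
Suppose that $\omega$ is rough and that $X$ is admissible. Let $\mu$ be a compactly supported Borel probability measure on $C^\omega$, and let $\varepsilon>0$. Then there are $f\in C^\omega$ and a compact set $G\subset C^\omega$ such that
\[
\mu(G)\geq1-\varepsilon\quad\text{and}\quad f+G\subset U(X).
\]
In particular, $U(X)\cap C^\omega$ is not shy.
\end{theorem}

For a compact interval $J$, let $\mathcal H(J)$ be the set of sequences $h=(h_n)_{n\in\N}$ of functions $h_n:J\to[-1,1]$ such that
\[
|h_n(s)-h_n(t)|\leq\omega(|s-t|)\qquad(s,t\in J,\ n\in\N).
\]
We give $\mathcal H(J)$ the topology of uniform convergence in each coordinate. The theorem rests on the following lemma.

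\begin{lemma}
\label{lemmacover}
Let $\omega$ be rough, let $J$ be a nondegenerate compact interval, let $\nu$ be a Borel probability measure on $\mathcal H(J)$, and let $\varepsilon>0$. Then there are functions $P_n\in C^\omega$ $(n\in\N)$, vanishing outside $J$, and a closed set $H\subset\mathcal H(J)$ with $\nu(H)\geq1-\varepsilon$, such that
\[
[-1,1]^\N\subset\big\{(P_n(t)+h_n(t))_{n\in\N}:t\in J\big\}\quad\text{for every }h\in H.
\]
\end{lemma}

\begin{proof}
\emph{Step 1: the tree.} Choose a compact interval $I_0$ in the interior of $J$ whose length $r_0>0$ satisfies $\omega(r_0)\leq1$. Define $r_k$ by
\[
\omega(r_k)=8^{-k}\omega(r_0).
\]
Concavity gives $\omega(r/8)\geq\omega(r)/8$, so $r_{k+1}\leq r_k/8$. Put
\[
b_k=\left\lfloor\frac{r_k}{2r_{k+1}}\right\rfloor,\qquad M_k=b_0\cdots b_{k-1},\qquad M_0=1.
\]
Then $b_k\geq4$ and $b_k\geq r_k/(4r_{k+1})$, so $M_k\geq4^{-k}r_0/r_k$. Since $\omega$ is rough, $\log(1/r_k)/k\to\infty$. Therefore
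\begin{equation}
\label{growth}
M_k\geq4^k\quad\text{and}\quad M_k^{1/k}\to\infty.
\end{equation}

The only interval of level $0$ is $I_0$. The children of an interval $I=[t_I,t_I+r_k]$ of level $k$ are the $b_k$ intervals
\[
[t_I+2ir_{k+1},\;t_I+(2i+1)r_{k+1}]\qquad(0\leq i<b_k),
\]
and these have level $k+1$. Let $D$ be the set of points which lie in an interval of every level. For $t\in D$, let $I_k(t)$ be the interval of level $k$ containing $t$. The set $D$ is compact and contains every left endpoint $t_I$.

By \eqref{growth}, we can choose integers $1\leq k_0<k_1<\cdots$ such that
\begin{equation}
\label{knchoice}
M_k^{1/(2k)}\geq48^{n+1}\quad\text{for all }n\in\N\text{ and }k\geq k_n,
\end{equation}
and
\begin{equation}
\label{kzero}
\sum_{k>k_0}M_k^{1/2}\exp\big(-M_k^{1/2}/4\big)\leq\varepsilon.
\end{equation}
Call a coordinate $n$ \emph{active at level $k$} if $k_n\leq k$. Let $d_k$ be the number of such coordinates, and let $s_k=\sum_{i<k}d_i$. Since $s_k\leq kd_k$, \eqref{knchoice} gives
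\begin{equation}
\label{skbound}
48^{s_k}\leq M_k^{1/2}\quad\text{for all }k.
\end{equation}

\emph{Step 2: the random functions.} Let $\xi=(\xi_{n,I})$ be independent random variables, uniform on $[-3,3]$, indexed by $n\in\N$ and by the intervals $I$ of the tree. Write $u_{n,k}=8^{k_n-k}$, and define
\[
P_n^\xi(t)=\sum_{k\geq k_n}u_{n,k}\,\xi_{n,I_{k+1}(t)}\qquad(t\in D).
\]
Let $s,t\in D$ be distinct, and let $k$ be the last level at which $I_k(s)=I_k(t)$. Then $|s-t|\geq r_{k+1}$, so
\begin{equation}
\label{Pmodulus}
|P_n^\xi(s)-P_n^\xi(t)|\leq6\sum_{i\geq k}8^{k_n-i}\leq7\cdot8^{k_n-k}\leq\frac{7\cdot8^{k_n+1}}{\omega(r_0)}\,\omega(|s-t|).
\end{equation}

Call a pair $(\xi,h)$ \emph{good} if for every $y\in[-1,1]^\N$ there is $t\in D$ with $P_n^\xi(t)+h_n(t)=y_n$ for all $n$. The quantity $P_n^\xi(t)+h_n(t)$ is jointly continuous in $(\xi,h,t)$, and $D$ is compact. Hence the good pairs form a closed set.

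\begin{claim}
\label{claimgood}
For each $h\in\mathcal H(J)$, the pair $(\xi,h)$ is good with probability at least $1-\varepsilon$.
\end{claim}

\begin{proof}[Proof of the claim]
For an interval $I$ of level $k$ and a coordinate $n$ active at that level, put
\[
V_n(I)=h_n(t_I)+\sum_{k_n\leq i<k}u_{n,i}\,\xi_{n,I_{i+1}(t_I)}.
\]
This depends only on the variables attached to intervals of level at most $k$.

A \emph{box of level $k$} is a product $B=\prod_{n<d_k}B_n$, where $B_n$ is one of the $8^{k-k_n}$ closed intervals of length $2u_{n,k}$ into which $[-1,1]$ divides evenly. There are $8^{s_k}$ boxes of level $k$; when $d_k=0$, the only box is the empty product. Each box $B'$ of level $k+1$ has a unique \emph{parent}, the box $B$ of level $k$ with $B'_n\subset B_n$ for all $n<d_k$.

Say that an interval $I$ \emph{fits} a box $B$ of the same level $k$ if $V_n(I)\in B_n$ for all $n<d_k$. Set
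\[
z_k=48^{-s_k}M_k,
\]
so that $z_k\geq M_k^{1/2}$ by \eqref{skbound}. Let $\mathcal E_k$ be the event that every box of level $k$ is fitted by at least $z_k$ intervals. For $k\leq k_0$ there is a single box, and all $M_k$ intervals fit it because $|h_0|\leq1$. So $\mathcal E_k$ is certain for these $k$.

Let $k\geq k_0$, and condition on values of the variables of level at most $k$ for which $\mathcal E_k$ holds. Fix a box $B'$ of level $k+1$, with parent $B$. Let $I$ fit $B$, and let $I'$ be a child of $I$. For $n<d_k$ we have
\[
V_n(I')=c_n+u_{n,k}\,\xi_{n,I'},\qquad\text{where }c_n=V_n(I)+h_n(t_{I'})-h_n(t_I).
\]
Here $V_n(I)\in B_n$, and
\[
|h_n(t_{I'})-h_n(t_I)|\leq\omega(r_k)\leq8^{-k}\leq u_{n,k}.
\]
It follows that $B'_n\subset[c_n-3u_{n,k},\,c_n+3u_{n,k}]$. Thus $V_n(I')\in B'_n$ with conditional probability exactly
\[
\frac{2u_{n,k+1}}{6u_{n,k}}=\frac1{24}.
\]
If a coordinate $n$ first becomes active at level $k+1$, then $V_n(I')=h_n(t_{I'})$ lies in $B'_n=[-1,1]$ automatically. So $I'$ fits $B'$ with conditional probability $24^{-d_k}$, and these events are independent for different $I'$.

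Among the children of the intervals which fit $B$, the number which fit $B'$ is therefore binomial, with mean
\[
\lambda\geq z_kb_k24^{-d_k}=2^{d_k}z_{k+1}\geq2z_{k+1}.
\]
By Chernoff's inequality, this number is less than $\lambda/2$ with probability at most $e^{-\lambda/8}$. Summing over the boxes $B'$ and using \eqref{skbound}, we obtain
\[
\mathbb P(\mathcal E_k\setminus\mathcal E_{k+1})\leq8^{s_{k+1}}e^{-z_{k+1}/4}\leq M_{k+1}^{1/2}\exp\big(-M_{k+1}^{1/2}/4\big).
\]
By \eqref{kzero}, all the events $\mathcal E_k$ hold simultaneously with probability at least $1-\varepsilon$.

Suppose that they do, and let $y\in[-1,1]^\N$. For each $k$, choose a box of level $k$ containing $(y_n)_{n<d_k}$, and let $t_k\in D$ be the left endpoint of an interval which fits it. For $k\geq k_n$,
\[
|P_n^\xi(t_k)+h_n(t_k)-y_n|\leq2u_{n,k}+3\sum_{i\geq k}u_{n,i}\leq6u_{n,k}.
\]
For fixed $n$, the right side tends to zero as $k\to\infty$. Hence any limit point $t\in D$ of $(t_k)$ satisfies $P_n^\xi(t)+h_n(t)=y_n$ for all $n$.
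\end{proof}

\emph{Step 3: choosing $\xi$.} By Claim \ref{claimgood} and Fubini's theorem, there is a value of $\xi$ for which the closed set
\[
H=\{h\in\mathcal H(J):(\xi,h)\text{ is good}\}
\]
has $\nu(H)\geq1-\varepsilon$. Define $P_n$ to be $P_n^\xi$ on $D$ and $0$ on $\R\setminus J$. The function $P_n^\xi$ is bounded, and $D$ is at positive distance from $\R\setminus J$. Together with \eqref{Pmodulus}, this shows that $P_n$ is Lipschitz for the metric $\omega(|s-t|)$. A real-valued Lipschitz function on a subset of a metric space has a Lipschitz extension to the whole space \cite{McShane}, so $P_n$ extends to a member of $C^\omega$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmrough}]
Adopt Notation \ref{notationlayout}, and let $\KK$ be a compact set of full $\mu$-measure. For $m\in\MM$ and $n\in\I$, choose $L_{m,n}>0$ such that
\[
|y_n|\leq L_{m,n}\quad(y\in K_m)\qquad\text{and}\qquad\|g\|_{\omega,m+n}\leq L_{m,n}\quad(g\in\KK).
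\]
After fixing an enumeration of $\I$, we may index the coordinates in Lemma \ref{lemmacover} by $\I$. The formula
\[
\Phi_m(g)_n(t)=\frac{g(t+m+n)}{L_{m,n}}\qquad(t\in J_m,\ n\in\I)
\]
then defines a continuous map $\Phi_m:\KK\to\mathcal H(J_m)$.

Apply the lemma to $J_m$ and the image of $\mu$ under $\Phi_m$, with $2^{-m-1}\varepsilon$ in place of $\varepsilon$. Call the resulting functions $P_{m,n}$ and the resulting closed set $H_m$. Put
\[
f(s)=\sum_{m\in\MM}\sum_{n\in\I}L_{m,n}P_{m,n}(s-m-n),\qquad G=\bigcap_{m\in\MM}\Phi_m^{-1}(H_m).
\]
The terms of the sum are supported in the intervals \eqref{layout}, so the sum is locally finite and $f\in C^\omega$. The set $G$ is compact, and $\mu(G)\geq1-\varepsilon$.

Let $g\in G$ and $y\in K_m$. The sequence $(y_n/L_{m,n})_{n\in\I}$ lies in $[-1,1]^\I$, and $\Phi_m(g)\in H_m$. So there is $t\in J_m$ such that
\[
(f+g)(t+m+n)=L_{m,n}\big(P_{m,n}(t)+\Phi_m(g)_n(t)\big)=y_n\quad\text{for all }n\in\I,
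\]
where the first equality uses the disjointness of the intervals \eqref{layout}. Thus $f+G\subset U(X)$.

Finally, take $\varepsilon=1/2$. Every Borel set $B\supset U(X)\cap C^\omega$ then satisfies $\mu(B-f)\geq1/2$. Since $\mu$ was arbitrary, $U(X)\cap C^\omega$ is not shy.
\end{proof}

\begin{thebibliography}{9}

\bibitem{BDE}
R.~Balka, U.~B. Darji, and M.~Elekes, \emph{Hausdorff and packing dimension of fibers and graphs of prevalent continuous maps}, Adv. Math. \textbf{293} (2016), 221--274.

\bibitem{Benyamini}
Y.~Benyamini, \emph{Applications of the universal surjectivity of the Cantor set}, Amer. Math. Monthly \textbf{105} (1998), 832--839.

\bibitem{Christensen}
J.~P.~R. Christensen, \emph{On sets of Haar measure zero in abelian Polish groups}, Israel J. Math. \textbf{13} (1972), 255--260.

\bibitem{Dougherty}
R.~Dougherty, \emph{Examples of non-shy sets}, Fund. Math. \textbf{144} (1994), 73--88.

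\bibitem{HSY}
B.~R. Hunt, T.~Sauer, and J.~A. Yorke, \emph{Prevalence: a translation-invariant ``almost every'' on infinite-dimensional spaces}, Bull. Amer. Math. Soc. \textbf{27} (1992), 217--238.

\bibitem{McShane}
E.~J. McShane, \emph{Extension of range of functions}, Bull. Amer. Math. Soc. \textbf{40} (1934), 837--842.

\bibitem{OPS}
L.~Olsen, N.~Pugh, and N.~Strout, \emph{The set of universal interpolating functions is nowhere dense}, arXiv:2602.06752, preprint 2026.

\end{thebibliography}

\end{document}
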